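\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\title{Disjoint scattered linear sets and isomorphisms of translation planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
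\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
In \cite{CLZ}, Casarino, Longobardi and Zanella associate a translation plane $\cA_f$ with a
scattered polynomial $f(x)\in\F_{q^t}[x]$, and prove that for $q>3$ all isomorphisms between such
planes are $\F_{q^t}$-semilinear up to translations. Here the same conclusion is obtained for the
planes arising from the replacement of any number of disjoint scattered linear sets of maximum
rank, over arbitrary and possibly different subfields. The only planes excluded are generalized
Andr\'e planes, for which the conclusion can fail. As a consequence, the planes $\cA_f$ are
classified by the $\GaL(2,q^t)$-orbits of the related subspaces for every $q\ge3$; this is false for
$q=2$. It is also shown that a partition of $\PG(1,q^t)$ minus two points into scattered
$\F_q$-linear sets of maximum rank always consists of Andr\'e nets.
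\end{abstract}

\section{Introduction}

This paper deals with the isomorphisms between translation planes that are obtained from a
Desarguesian plane by replacing scattered linear sets. If $U$ is a scattered $\F_q$-subspace of
dimension $t$ of $\F_{q^t}^2$, the components of the Desarguesian spread meeting $U$ can be exchanged
for the scalar multiples of $U$. This was done in \cite{LuPo01} for linear sets of pseudoregulus type,
in \cite{JhJo08} for the Lunardon--Polverino polynomials, and in \cite{CLZ} for the graph $U_f$ of any
scattered polynomial $f(x)$. The resulting plane is denoted by $\cA_f$. Disjoint linear sets can be
replaced simultaneously; see \cite{CuEb05,Jo07} for families of planes obtained by multiple
replacement.

The main result of \cite{CLZ}, Theorem 4.2 there, states that for $q>3$ every isomorphism
$\cA_f\to\cA_{f'}$ fixing the origin belongs to $\GaL(2,q^t)$. At the end of \cite[Section 4]{CLZ} this is
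extended to two planes obtained by $\ell_1$ and $\ell_2$ hyper-regulus replacements, provided that
$\ell_1+\ell_2\le q-2$. The hypothesis $q>3$ is kept in the subsequent description of the homologies of
$\cA_f$ in \cite{LoZa}; see also the survey \cite{Lo24}. Both restrictions come from a counting
argument, which needs many Desarguesian components to be mapped to Desarguesian components.
When all replaced sets are Baer sublines the planes are the subregular ones. Their collineation
groups were investigated by Bruck \cite{Br69} and Walker \cite{Wa76}, and no novelty is claimed
for that case.

In the main result below (Theorem \ref{t:main}) there is no condition on $q$, on $t$, or on the
number of replaced linear sets, and each of these may have its own field of linearity. In other
words, all spreads invariant under the scalar maps are considered. Unless such a spread is a
generalized Andr\'e spread, every isomorphism onto another spread of this kind is semilinear. In
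particular, the full collineation group of the plane is inherited from the Desarguesian plane. For
linear sets over a common field $\F_q$ the exceptions are exactly the Andr\'e spreads (Remark
\ref{r:sharp}). Net replacements that are not invariant under the scalar maps are not treated.

The paper is organized as follows. Section \ref{s:not} contains notation and basic tools. In Section
\ref{s:part} the spreads retaining only two Desarguesian components are determined, when the fields
of linearity lie in a common proper subfield. Section \ref{s:fields} is concerned with the fields
of endomorphisms that can play the role of the scalars for a given spread. In Section \ref{s:iso} it
is proved that there is just one such field, which gives the main result. Section \ref{s:poly}
returns to the planes $\cA_f$ and settles the cases $q=3$ and $q=2$.

\section{Notation and preliminaries}\label{s:not}

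Let $N=p^n$, with $p$ prime and $n\ge2$, and put $E=\F_N$, $V=E^2$. The field $E$ is identified with
the field of scalar maps in the ring $\End(V)$ of additive endomorphisms of $V$. Subfields of
$\End(V)$ are assumed to contain the identity map. For a subfield $K$ of $E$ put
\[ \theta_K=\frac{N-1}{|K|-1}. \]
If $K\ne E$, then $\theta_K\ge\sqrt N+1>n$, and $\theta_K$ is divisible by the cyclotomic number
$\Phi_n(p)\ge3$. For $1\neq\sigma\in\Aut(E)$ the group $\{a^{\sigma-1}\colon a\in E^*\}$ has order
$\theta_K$, where $K$ is the fixed field of $\sigma$. Its additive span is a subfield with more than
$\sqrt N$ elements, hence is $E$.

A \emph{spread} of $V$ is a set $\cB$ of $N+1$ additive subgroups of order $N$, the
\emph{components}, pairwise meeting trivially. Their cosets are the lines of the translation plane
$\cA(\cB)$. By Andr\'e's theorem \cite{An54}, the isomorphisms $\cA(\cB)\to\cA(\cB')$ are the maps
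$v\mapsto\lambda(v)+u$, where $u\in V$ and $\lambda$ is an additive bijection with $\lambda(\cB)=\cB'$.
The Desarguesian spread $\cD$ consists of the one-dimensional $E$-subspaces, that is, of the points
of $\PG(1,N)$. If $K$ is a subfield of $\End(V)$, then $\cB^K$ denotes the set of $K$-invariant
components of $\cB$. Thus $\cB^E=\cB\cap\cD$.

Let $K$ be a proper subfield of $E$. A $K$-subspace $U$ of $V$ of order $N$ is \emph{scattered} over
$K$ if $Eu\cap U=Ku$ for all $u\in U$. Then $L_U=\{Eu\colon 0\ne u\in U\}$ has $\theta_K$ points, and is a
\emph{scattered linear set of maximum rank}. A linearized polynomial $f(x)$ is scattered if
$U_f=\{(x,f(x))\colon x\in E\}$ is. Two polynomials are \emph{equivalent} if their graphs lie in one orbit of
$\GaL(2,N)$.

Suppose that $U_1,\dots,U_\ell$ are scattered over proper subfields $K_1,\dots,K_\ell$, and that their linear
sets are pairwise disjoint. Then
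\begin{equation}\label{e:spread}
\Big(\cD\setminus\bigcup_i L_{U_i}\Big)\cup\{aU_i\colon a\in E^*,\ 1\le i\le\ell\}
\end{equation}
is a spread. It is \emph{scalar-invariant}, that is, preserved by $E^*$. For $\ell=1$ and $U_1=U_f$
it is denoted by $\cB_f$, and $\cA_f=\cA(\cB_f)$. The \emph{field} of a component $W$ is
$K_W=\{a\in E\colon aW\subseteq W\}$.

\begin{proposition}
Every scalar-invariant spread $\cB$ has the form \eqref{e:spread}. The $E^*$-orbit of a component $W$
has length $\theta_{K_W}$, and
\begin{equation}\label{e:cong}
|\cB^E|\equiv2\pmod{\Phi_n(p)}.
\end{equation}
In particular, $|\cB^E|=2$ or $|\cB^E|\ge5$.
\end{proposition}
\begin{proof}
The stabilizer of $W$ in $E^*$ is $K_W^*$. If $a\in E\setminus K_W$, then $aW$ is another component, so
$aW\cap W=0$. Hence either $W\in\cD$, or $W$ is scattered over $K_W$ and its orbit covers the same
vectors as $L_W$. This gives \eqref{e:spread}. Since $\Phi_n(p)$ divides $N-1$ and all orbit lengths
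other than $1$, \eqref{e:cong} follows.
\end{proof}

\begin{definition}
A spread is \emph{of Andr\'e type} if, with respect to some $E$-basis of $V$, it consists of $x=0$, $y=0$
and subspaces $y=mx^\tau$, where $m\in E^*$ and $\tau\in\Aut(E)$ depends on $m$.
\end{definition}
Such a spread defines a generalized Andr\'e plane \cite{Fo67}. Note that $\cD$ is of Andr\'e type, and that
$\cB_f$ is of Andr\'e type precisely when $f(x)$ is equivalent to a monomial.

The next two lemmas rest on standard arguments. The first one is the Johnson bound.

\begin{lemma}\label{l:johnson}
If $M$ subsets of size $s$ of a set of size $v$ pairwise meet in at most $I$ elements, then
$s^2/v\le I+(s-I)/M$.
\end{lemma}
\begin{proof}
If the element $x$ lies in $r_x$ of the subsets, then $\sum r_x=Ms$ and $\sum r_x^2\le Ms+M(M-1)I$. Apply the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:net}
If $K$ and $K'$ are distinct subfields of $\End(V)$ of the same order, then
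$|\cB^K\cap\cB^{K'}|\le p^{\lfloor n/2\rfloor}+1\le\sqrt N+1$ for any spread $\cB$.
\end{lemma}
\begin{proof}
Assume the contrary. Write $V=X\oplus X$ in such a way that $x=0$, $y=0$ and $y=x$ are common components. Both
fields act by maps $(x,y)\mapsto(kx,ky)$. On $X$ they commute with more than $p^{\lfloor n/2\rfloor}$ additive maps
$A$, given by the common components $y=Ax$, and these maps have invertible differences. Suppose that a subgroup
$0\ne X_0\ne X$ is invariant under all of them. Evaluation at a nonzero element of $X_0$, and at one of $X/X_0$,
shows that both groups have order greater than $p^{\lfloor n/2\rfloor}$, which is impossible. By the
theorems of Schur and Wedderburn, the centralizer of the maps $A$ is then a finite field. It has only
one subfield of order $|K|$, so $K=K'$.
\end{proof}

\begin{theorem}[Kantor \cite{Ka80}]\label{t:kantor}
If a subgroup $H$ of $\GL(n,p)$ contains a Singer cycle, then $\GL(d,q)\le H\le\GaL(d,q)$ for some $d$ and $q$ with
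$q^d=p^n$, these groups being embedded naturally in $\GL(n,p)$.
\end{theorem}

\section{Partitions into scattered linear sets}\label{s:part}

Let $N=q^r$ and $f(x)=\sum_{i\in\Z_r}a_ix^{q^i}\in E[x]$. The \emph{Dickson matrix} of $f(x)$ is
$A=(a_{j-i}^{q^i})_{i,j\in\Z_r}$. It is singular if and only if $f$ is not bijective. For
$T\subseteq\Z_r$, the principal submatrix indexed by $T$ is denoted by $A_T$.

\begin{lemma}\label{l:minors}
Let $f(x)\neq0$ and $0\ne d\in\Z_r$. If $T+d=T$ whenever $\det A_T\ne0$, then $f(x)$ is a monomial.
\end{lemma}
\begin{proof}
Consider the digraph on $\Z_r$ having an arc $i\to i+s$, of \emph{step} $s$, whenever $a_s\ne0$. It has no
loops, as one sees by taking $|T|=1$. Call a multiset of vertices \emph{periodic} if it is invariant under
adding $d$, and call a closed walk periodic if its multiset of vertices is. Interchanging two consecutive
distinct steps of a closed walk changes exactly one vertex, so the two walks cannot both be periodic.

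Assume that $f(x)$ is not a monomial. Then some closed walk uses two distinct steps, so a nonperiodic closed
walk exists. Let $\gamma$ be a shortest one. Every shorter closed walk is periodic, and therefore has all its
steps equal. In particular $\gamma$ does not split into shorter closed walks, so it is a cycle. Let $T$ be its
vertex set. The nonzero terms in the expansion of $\det A_T$ correspond to the coverings of $T$ by disjoint
cycles. As $T$ is not periodic, each covering consists of a single cycle. As $\det A_T=0$, there must
be a cycle $\gamma'\ne\gamma$ with vertex set $T$.

For $u,v\in T$ let $[u,v]$ be the segment of $\gamma$ from $u$ to $v$. An arc $v\to u$ not in $\gamma$ closes $[u,v]$
to a shorter cycle. Hence $[u,v]$ is periodic, all its arcs have step $u-v$, and it is a coset of
$\langle u-v\rangle$. Take such an arc $v\to u$ in $\gamma'$. The cycle $\gamma'$ also has an arc $v'\to u'$ with
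$v'\in[u,v]$ and $u'\notin[u,v]$. Since $v'\ne v$, this arc is not in $\gamma$ either. The set
$[u',v']\cap[u,v]=[u,v']$ is periodic, so it has at least two vertices. Thus the two segments share an arc,
and they are the same coset of the same subgroup. This contradicts $u'\notin[u,v]$.
\end{proof}

The following proof uses the known description of a linear set of maximum rank by a Dickson determinant
(cf.\ \cite{CsMaPo18,LaShZa15}).

\begin{theorem}\label{t:flock}
Let $\cB$ be a scalar-invariant spread with $|\cB^E|=2$. If the fields of all other components are contained
in one proper subfield $\F_Q$ of $E$, then $\cB$ is of Andr\'e type.
\end{theorem}
\begin{proof}
Let $N=Q^t$, and take the elements of $\cB^E$ as coordinate axes. Choose a component $U_f$ in each of the
other $E^*$-orbits. The sets $L_f=\{f(x)/x\colon x\in E^*\}$ partition $E^*$.

Fix one such $f(x)$. Let $\F_q$ be the field of $U_f$, and write $Q=q^d$, $r=dt$. The polynomial
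\[
h_f(y)=\det\big(\diag(y,y^q,\dots,y^{q^{r-1}})-A\big)
=\sum_{T\subseteq\Z_r}(-1)^{|T|}\det A_T\prod_{i\notin T}y^{q^i}
\]
is monic of degree $(N-1)/(q-1)=|L_f|$ and vanishes on $L_f$. Therefore $\prod_fh_f(y)=y^{N-1}-1$.

In the sum above replace $y^{q^{kd+j}}$ by $Y_k^{q^j}$, for $0\le k<t$ and $0\le j<d$. This gives a polynomial
$H_f\in E[Y_0,\dots,Y_{t-1}]$, in which distinct sets $T$ contribute distinct monomials. Its degree in each
variable is $(Q-1)/(q-1)=|L_f|(Q-1)/(N-1)$. So $\prod_fH_f$ has degree $Q-1$ in each variable. By the
uniqueness of expansions in base $Q$, the substitution $Y_k\mapsto y^{Q^k}$ is injective on the polynomials of
degree less than $Q$ in each variable. It maps $H_f$ to $h_f$, whence
\[
\prod_fH_f=(Y_0\cdots Y_{t-1})^{Q-1}-1=\prod_{c\in\F_Q^*}(Y_0\cdots Y_{t-1}-c).
\]
The factors on the right are irreducible, so each $H_f$ is a polynomial in the product $Y_0\cdots Y_{t-1}$.
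This means that $\det A_T\neq0$ implies $T+d=T$. Since $t>1$, Lemma \ref{l:minors} shows that $f(x)$ is a
monomial. The scalar multiples of $U_f$ are graphs of monomials as well.
\end{proof}

\begin{corollary}
If $q-1$ scattered $\F_q$-linear sets of maximum rank in $\PG(1,q^t)$ are pairwise disjoint, then up to a
projectivity they are the Andr\'e nets $\{m\colon m^{(q^t-1)/(q-1)}=c\}$, $c\in\F_q^*$.
\end{corollary}

\begin{remark}
For $t=2$ the corollary is the theorem of Thas \cite{Th73} and Orr \cite{Or73} on the flocks of the Miquelian
inversive plane. For $Q=2$, Theorem \ref{t:flock} amounts to Payne's classification of translation hyperovals
\cite{Pa71}.
\end{remark}

\section{Scalar fields of a spread}\label{s:fields}

In this section and in the next one $\cB$ is a scalar-invariant spread, and $G$ is the group of all additive
bijections of $V$ preserving $\cB$.

\begin{definition}
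A \emph{scalar field} of $\cB$ is a subfield $E'$ of $\End(V)$ of order $N$ such that $E'^*\le G$.
\end{definition}
The \emph{conjugates} $gEg^{-1}$, $g\in G$, are scalar fields.

\begin{lemma}\label{l:orbit}
Let $E_1$, $E_2$ be scalar fields, let $C$ be the centralizer of $E_2$ in $E_1$, and put $t=[E_1:C]$. The orbit of
$E_2$ under conjugation by $E_1^*$ has length $\frac{N-1}{e(|C|-1)}$, where $e$ divides $t$, and $e=1$ if
$|C|=2$. In particular, if $E_1^*$ normalizes $E_2$, then the two fields commute.
\end{lemma}
\begin{proof}
Let $z$ generate the normalizer of $E_2$ in $E_1^*$, and let $e=|\langle z\rangle:C^*|$. Then $z$ induces on $E_2$ an
automorphism $\sigma$ of order $e$, and the elements of $Cz^i$ are $\sigma^i$-semilinear over $E_2$. Nonzero
semilinear maps with distinct companion automorphisms cannot have sum zero. So $1,z,\dots,z^{e-1}$ are
linearly independent over $C$, and $x^e-z^e$ is the minimal polynomial of $z$ over $C$. Hence $e\mid t$. If
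$|C|=2$, then $x^e-1$ is irreducible, so $e=1$. The last assertion holds because $(N-1)/(|C|-1)>t$ for $t>1$.
\end{proof}

\begin{lemma}\label{l:comm}
If a scalar field $E'\ne E$ commutes with $E$, then $\cB$ is of Andr\'e type.
\end{lemma}
\begin{proof}
A generator of $E'^*$ is $E$-linear and is a root of $x^N-x$, so it is diagonalizable. In a suitable $E$-basis,
$E'=\{\diag(a,a^\sigma)\colon a\in E\}$ with $1\ne\sigma\in\Aut(E)$. Put $S=\{a^{\sigma-1}\colon a\in E^*\}$. Then $G$
contains the group $T=\{\diag(a,ac)\colon a\in E^*,\,c\in S\}$.

The component through $(1,0)$ is fixed by all $\diag(1,c)$, $c\in S$. If it contained a vector $(x,y)$ with
$y\ne0$, it would contain all $(0,c'(c-1)y)$ with $c,c'\in S$, hence the whole line $x=0$, which is absurd. So $y=0$
is a component, and by symmetry so is $x=0$.

Each of the other $N-1$ components is the graph of an additive bijection $f$, and its stabilizer in $T$ has
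order at least $|S|>\sqrt N$. An element $\diag(a,b)$ of this stabilizer satisfies $faf^{-1}=b$. So the subfield
$\{a\in E\colon faf^{-1}\in E\}$ has more than $\sqrt N$ elements, and equals $E$. Thus $f(x)=f(1)x^\tau$ for some
$\tau\in\Aut(E)$.
\end{proof}

Assume that $\cB$ is not of Andr\'e type. By the two lemmas,
\begin{equation}\label{e:nonorm}
\text{if $E_1$ is a conjugate of $E$ and $E_2\neq E_1$ is a scalar field, $E_2^*$ does not normalize $E_1$.}
\end{equation}
Furthermore $N>9$. Indeed, if $N\le9$, then either $\cB=\cD$, or Theorem \ref{t:flock} applies, or $N=9$ and one
linear set is replaced. In the last case the scattered subspace is the $\F_3$-span of an $E$-basis, so it has
equation $y=x^3$ in suitable coordinates.

\begin{proposition}\label{p:ti}
Assume that $\cB$ is not of Andr\'e type and that $|\cB^E|>2$. Then $\cB^{E_1}\cap\cB^{E_2}=\emptyset$ for any two
distinct conjugates $E_1$, $E_2$ of $E$.
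\end{proposition}
\begin{proof}
Let $c$ be the largest size of such an intersection, attained by $E$ and $E'$, say, and assume $c\ge1$. Put
$H=\langle E^*,E'^*\rangle$, fix $X\in\cB^E\cap\cB^{E'}$, and let $m$ be the number of $H$-conjugates of $E$. The first
aim is to show
\begin{equation}\label{e:m}
m\ge(N-\sqrt N)/2.
\end{equation}

Suppose that $E$ and $E'$ induce different fields on $X$, or on $V/X$. By Theorem \ref{t:kantor}, the group $\bar H$
induced by $H$ on that space lies between $\GL(d,q)$ and $\GaL(d,q)$, where $q^d=N$. The elements of $E$ acting
$\F_q$-linearly form a subfield $K$ with $\theta_K\le n$, so $K=E$. The same holds for $E'$. Therefore
\begin{equation}\label{e:gl}
\bar H=\GL(d,q),\qquad d\ge2 .
\end{equation}
A Singer subgroup of $\GL(d,q)$ has $\frac1d\prod_{i=1}^{d-1}(N-q^i)$ conjugates, and \eqref{e:m} follows.

Suppose instead that $E$ and $E'$ induce the same field on $X$ and the same field on $V/X$. Let $P$ be the subgroup
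of $H$ acting trivially on both spaces. Then $H/P$ is abelian, and $g\mapsto g-1$ embeds $P$ in $\Hom(V/X,X)$. If $E^*$
centralized $P$, it would be characteristic in the normal subgroup $PE^*$ of $H$, against \eqref{e:nonorm}. Now
$\Hom(V/X,X)$ is the direct sum of the spaces of $\sigma$-semilinear maps, $\sigma\in\Aut(E)$, on which conjugation
by $a\in E^*$ acts as multiplication by $a^{1-\sigma}$. The summands with $\sigma\ne1$ are irreducible
$\F_pE^*$-modules of order $N$. Hence $|P:C_P(E^*)|\ge N$. Since $P\cap E^*=1$, an element of $P$ normalizing $E^*$
centralizes it. So $m\ge N$, and \eqref{e:m} is proved.

The $c$ common components are invariant under all $H$-conjugates of $E$. By maximality, no further component is
invariant under two of them. So $m(|\cB^E|-c)\le N+1-c\le N$. Since $|\cB^E|\ge5$ and $N>9$, \eqref{e:m} forces $c\ge3$.

Write $V=X\oplus X$, with $x=0$, $y=0$, $y=x$ common components. Then $H$ acts by maps $(x,y)\mapsto(hx,hy)$. So $E$
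and $E'$ differ on $X$, and $H$ may be identified with the group $\GL(d,q)$ in \eqref{e:gl}. The components other
than $x=0$ have equations $y=Ax$, where $A$ ranges over a set $\cM$ of $N$ additive maps that is closed under
conjugation by $H$.

Take a nonzero $\F_q$-linear form $\varphi$ on $X$, a vector $x_0\ne0$ with $\varphi(x_0)=0$, and a vector $x_1$ with
$\varphi(x_1)=1$. Exactly $q^{d-1}$ maps $A\in\cM$ satisfy $\varphi(Ax_0)=0$; let $A$ be one of them. If $w\in X$ and
$\varphi(w)\ne-1$, the element $x\mapsto x+\varphi(x)w$ of $H$ fixes the vector $(x_0,Ax_0)$, so it commutes with $A$.
Evaluation at $x_1$ gives
\[ Aw=aw,\qquad\text{where }a=\varphi(Ax_1)\in\F_q. \]
In particular $Ax_0=ax_0$. As $A$ is determined by $Ax_0$, one obtains $q^{d-1}\le q$. So $d=2$ and $q>3$. The vectors $w$ as above
then generate $X$ additively, and $A=a$. Consequently $\F_q\subseteq\cM$.

The $q+1$ components $x=0$ and $y=ax$, $a\in\F_q$, belong to $\cB^E$. Since $\Phi_n(p)$ divides $q+1$, by
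\eqref{e:cong} there is one more, say $y=A_0x$. The map $A_0$ centralizes $E$ on $X$, so $A_0\in E\setminus\F_q$. Its
$q^2-q$ conjugates under $\GL(2,q)$ make up $\cM\setminus\F_q$. All of them satisfy $A^2=\alpha A+\beta$ for one irreducible
polynomial $x^2-\alpha x-\beta$ over $\F_q$. Define $\Gamma(x,y)=(y,\beta x+\alpha y)$. Then $\F_q[\Gamma]$ is a field of
order $N$. Its nonzero elements fix each component $y=Ax$ with $A\notin\F_q$, and permute the other $q+1$. So it
is a scalar field. It commutes with $E$, and differs from $E$ because $\Gamma$ moves $y=0$. This contradicts Lemma
\ref{l:comm}.
\end{proof}

\section{Isomorphisms of the planes associated with disjoint scattered linear sets}\label{s:iso}

\begin{theorem}\label{t:unique}
If a scalar-invariant spread $\cB$ is not of Andr\'e type, then $E$ is its only scalar field.
\end{theorem}
\begin{proof}
Assume the contrary. By \eqref{e:nonorm}, $E$ has at least two conjugates. Among all pairs of distinct conjugates
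choose one, say $E$ and $E'$, whose intersection $C$ is as large as possible. Put
\[ Q=|C|,\qquad t=[E:C]\ge2,\qquad\theta=\theta_C,\qquad I=\sqrt N+1. \]
Let $H$ be the centralizer of $C$ in $G$, let $\Sigma$ be the set of $H$-conjugates of $E$, and put $M=|\Sigma|$. Since
$E'^*\le H$, one has $M>1$. Every member of $\Sigma$ contains $C$, so its multiplicative group lies in $H$. By maximality,
distinct $E_1,E_2\in\Sigma$ meet exactly in $C$. The centralizer of $E_2$ in $E_1$ is also $C$, for it is
contained in $E_1\cap zE_1z^{-1}$, where $z\in E_2^*$ is chosen not to normalize $E_1$.

\medskip\noindent
\emph{Step 1. One has $M\ge\sqrt N+2$, and $M\ge\theta+1$ if $t\le3$.}

By Lemma \ref{l:orbit}, $M\ge1+\theta/t$, and $M\ge1+\theta$ if $Q=2$. If $Q\ge3$ and $t\ge4$, then
\[ \theta/I=(Q^{t/2}-1)/(Q-1)\ge(3^{t/2}-1)/2\ge t, \]
so $M\ge1+I$. As $\theta\ge I$, it remains to exclude the possibility that $t\in\{2,3\}$ and $M\le\theta$.

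In that case $e=t$ in Lemma \ref{l:orbit}, for any two distinct members of $\Sigma$. Take $E_1\in\Sigma\setminus\{E\}$ and
$\gamma\in E_1^*$ of order $t$ modulo $C^*$. Then $\gamma$ normalizes every member of $\Sigma$, and
$\gamma z\gamma^{-1}=z^\sigma$ for $z\in E$, where $\sigma$ generates $\Gal(E/C)$. For $z\in E^*$ put $u=z^{1-\sigma}$. The
elements $z\gamma z^{-1}=u\gamma$ and $\gamma(u\gamma)\gamma^{-1}=u^\sigma\gamma$ lie in the field $zE_1z^{-1}$, and both have
$t$-th power $\gamma^t\in C$. Hence $(u^{\sigma-1})^t=1$. Here $u$ ranges over the group of the $\theta$ elements of norm one
over $C$. On this group both the kernel and the image of $u\mapsto u^{\sigma-1}$ consist of $t$-th roots of unity. So
$\theta\le t^2$, which contradicts $N>9$.

\medskip
Let $\Omega$ be the union of the sets $\cB^{E_1}$, $E_1\in\Sigma$. It is an $H$-invariant subset of $\cB^C$. By Proposition
\ref{p:ti},
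\begin{equation}\label{e:omega}
|\Omega|=M\,|\cB^E|\qquad\text{if }|\cB^E|>2.
\end{equation}
Together with Step 1 and $N>9$, this gives in all cases
\begin{equation}\label{e:small}
|\cB^E|<\sqrt N.
\end{equation}

\noindent
\emph{Step 2. If $K$ is a subfield of $E$ not contained in $C$, then}
\begin{equation}\label{e:R}
|\cB^K|<R:=\frac{N-1}{N^{1/4}-1}.
\end{equation}

The subfields of order $|K|$ of the members of $\Sigma$ are pairwise distinct. By Lemma \ref{l:net}, the
corresponding $M$ images of $\cB^K$ under $H$ pairwise meet in at most $I$ components. Write $|\cB^K|=\rho I$; it may be
assumed that $\rho\ge1$. Since $N+1<I^2$ and $M>I$, Lemma \ref{l:johnson} gives $\rho^2<I+\rho-1$. Thus
$\rho(\rho-1)<\sqrt N$ and $\rho<N^{1/4}+1$, which is \eqref{e:R}.

\medskip\noindent
\emph{Step 3. Let $\cS=\{W\in\cB\colon K_W\not\subseteq C\}$. Then $|\cS|-2$ is a positive multiple of $\theta$.
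Moreover $N=q^6$ for some $q$, and one of the following holds:}
\begin{enumerate}[(a)]
\item \emph{$t\in\{2,4\}$, some component has field $\F_{q^2}$, and every field $K_W$ other than $\F_{q^2}$ and $E$ is
contained in $\F_{q^3}$;}
\item \emph{$t=3$ and $\cS=\cB^{\F_{q^3}}$.}
\end{enumerate}

The $E^*$-orbits outside $\cS$ have lengths divisible by $\theta$, so $|\cS|\equiv2\pmod\theta$. Also $\cB^E\subseteq\cS$, and
$|\cS|=2$ is excluded by Theorem \ref{t:flock}. Hence $|\cS|\ge\theta+2$, and $\cS\ne\cB^E$ by \eqref{e:small}. For
$W\in\cS\setminus\cB^E$, \eqref{e:R} gives $\theta_{K_W}<R$. So $|K_W|>N^{1/4}$, and $[E:K_W]$ is $2$ or $3$.

If only one field $K$ occurs in this way, then $\cS=\cB^K$. So $\theta<R$ and $t\le3$. As $K\ne C$, one has
$\{t,[E:K]\}=\{2,3\}$, and (a) or (b) holds.

If both fields occur, then $N=q^6$ and $t\ge4$. Moreover $\theta<2R$, that is, $Q^{t/4}<2Q-1$. For $t=5$ this is false,
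because $Q$ is then a sixth power. For $t\ge6$ it holds only if $Q=2$ and $t=6$. In that case $\cS=\cB$ has $65$
elements and $R<35$. By \eqref{e:R}, only one orbit, of length $21$, has field $\F_4$, and the other $44$ components
belong to $\cB^{\F_8}$, against \eqref{e:R}. So $t=4$, $C\subset\F_{q^3}$, and (a) holds.

\medskip
From now on put $w=q^2-q+1$. The orbits with field $\F_{q^3}$ have length $w(q+1)=I$, those with field $\F_{q^2}$ have
length $w(q^2+q+1)$, and
\begin{equation}\label{e:lcm}
w(q+1)(q^2+q+1)=\frac{N-1}{q-1}>R.
\end{equation}

\noindent
\emph{Step 4. Case (a) does not occur.}

Let $a\ge1$ be the number of orbits with field $\F_{q^2}$. They contain $s=aw(q^2+q+1)$ components, and $a\le q$ by
\eqref{e:R} and \eqref{e:lcm}. All other nontrivial orbit lengths, as well as $N-1$, are multiples of $w(q+1)$. Hence
$|\cB^E|=2+jw$ with $j\ge0$ and $j+a\equiv0\pmod{q+1}$. It follows that $j\ge q+1-a\ge1$. By \eqref{e:omega} and Step 1,
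$|\Omega|\ge(q^3+2)(q^3+3-aw)$, so
\[ v:=|\cB\setminus\Omega|<aw(q^3+2). \]
Since $C\not\subseteq\F_{q^2}$, the set of the $s$ components above lies in $\cB\setminus\Omega$, and so do its images under
$H$. As in Step 2, there are $M$ such images pairwise meeting in at most $I$ components. Lemma \ref{l:johnson}, with
$(q^2+q+1)^2\ge(q+2)(q^3+2)$ and $M\ge q^3+2>q^2+q+1$, yields
\[ aw(q+2)<\frac{s^2}{v}\le I+\frac sM<w(q+1)+aw. \]
This means $a<1$, a contradiction.

\medskip\noindent
\emph{Step 5. Case (b) does not occur.}

Now $C=\F_{q^2}$. The number $|\cS|-2$ is a positive multiple of $\theta=w(q^2+q+1)$, and $|\cS|-|\cB^E|$ is a multiple of
$w(q+1)$. Since $q+1$ and $q^2+q+1$ are coprime, $|\cB^E|=2$ would contradict \eqref{e:R} and \eqref{e:lcm}. So
$|\cB^E|\ge w+2$. By \eqref{e:omega} and Step 1,
\[ |\Omega|>(q^4+q^2+1)(q^2-q+3)>q^6+1-q^5. \]
The $H$-invariant set $\cU=\cB\setminus\cB^C$ is disjoint from $\Omega$, so $|\cU|<q^5$. A proper subfield of $C$ has order at
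most $q$, and an orbit with such a field has length greater than $q^5$. Hence $\cU=\cS\setminus\cB^E$. Thus every
component in $\cU$ is invariant under $\F_{q^3}$, and therefore under its $M$ distinct $H$-conjugates. By Lemma
\ref{l:net}, $|\cU|\le q^3+1$. On the other hand \eqref{e:small} gives $|\cU|>\theta+2-q^3>q^3+1$. This contradiction
completes the proof.
\end{proof}

\begin{theorem}\label{t:main}
Let $\cB$ and $\cB'$ be the spreads \eqref{e:spread} defined by scattered subspaces $U_1,\dots,U_\ell$ and
$U'_1,\dots,U'_{\ell'}$, over arbitrary proper subfields of $\F_N$. Assume that $\cB$ is not of Andr\'e type. Then the
isomorphisms $\cA(\cB)\to\cA(\cB')$ are precisely the maps $v\mapsto\lambda(v)+u$ with $u\in V$,
$\lambda\in\GaL(2,N)$ and $\lambda(\cB)=\cB'$. The two planes are isomorphic if and only if $\ell=\ell'$ and, after
renumbering, $\lambda(U_i)=h_iU_i'$ for some $\lambda\in\GaL(2,N)$ and $h_1,\dots,h_\ell\in\F_N^*$.
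\end{theorem}
\begin{proof}
Let $\lambda$ be an additive bijection with $\lambda(\cB)=\cB'$. Then $\lambda^{-1}E\lambda$ is a scalar field of $\cB$, so it
equals $E$ by Theorem \ref{t:unique}. This says that $\lambda\in\GaL(2,N)$. An element of $\GaL(2,N)$ preserves $\cD$ and
maps $E^*$-orbits of subspaces to $E^*$-orbits. So it maps $\cB$ to $\cB'$ if and only if it maps the set of
orbits of the $U_i$ onto the set of orbits of the $U'_i$.
\end{proof}

\begin{corollary}
If $\cB$ is scalar-invariant, then either $\cA(\cB)$ is a generalized Andr\'e plane, or every collineation of
$\cA(\cB)$ is a collineation of the Desarguesian plane $\cA(\cD)$.
\end{corollary}

\begin{remark}\label{r:sharp}
The hypothesis on $\cB$ cannot be dropped. Let $\cB$ be scalar-invariant and of Andr\'e type, and assume that the fields
of the components not in $\cD$ lie in a proper subfield $\F_Q$. The orbit of such a component $y=mx^\tau$ consists
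of the subspaces $y=ma^{1-\tau}x^\tau$, $a\in E^*$, so it is preserved by all maps $\diag(1,b^{Q-1})$, $b\in E^*$. Hence
$\{\diag(b^Q,b)\colon b\in E\}$ is a scalar field of $\cB$. The map $(x,y)\mapsto(x,y^Q)$, which is not semilinear, then takes
$\cB$ to a scalar-invariant spread. In particular, when all the $U_i$ are scattered over one field $\F_q$, the first
assertion of Theorem \ref{t:main} holds for all $\cB'$ if and only if $\cB$ is not of Andr\'e type. For the isomorphisms
between Andr\'e and generalized Andr\'e planes see \cite{Do21,Fo67}.
\end{remark}

\section{Translation planes associated with one scattered polynomial}\label{s:poly}

In this section $N=q^t$ with $t\ge2$, and $f(x),f'(x)\in\F_{q^t}[x]$ are scattered $\F_q$-linearized polynomials.
Isomorphisms and collineations are assumed to fix the origin.

\begin{theorem}\label{t:single}
\begin{enumerate}[(1)]
\item For every $q\ge3$, the planes $\cA_f$ and $\cA_{f'}$ are isomorphic if and only if $f(x)$ and $f'(x)$ are
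equivalent.
\item Let $q=3$. If $f(x)$ is not equivalent to a monomial, then every isomorphism $\cA_f\to\cA_{f'}$ belongs to
$\GaL(2,3^t)$. Otherwise $\cA_f$ has collineations outside $\GaL(2,3^t)$, and for $t\ge3$ those in $\GaL(2,3^t)$ form a
subgroup of index two.
\item For $q=2$ every plane $\cA_f$ is Desarguesian, and the equivalence in (1) fails for $t=5$ and for all $t\ge7$.
\end{enumerate}
\end{theorem}
\begin{proof}
The polynomials are equivalent if and only if some element of $\GaL(2,q^t)$ maps $\cB_f$ to $\cB_{f'}$. For $q>3$,
(1) is contained in \cite[Theorem 4.2]{CLZ}. If $f(x)$ is not equivalent to a monomial, (1) and (2) follow from
Theorem \ref{t:main}.

So let $q=3$ and $f(x)=x^\sigma$, where $\sigma$ generates $\Aut(E)$. The spread $\cB_f$ consists of the two axes, the
subspaces $y=mx^\sigma$ with $m$ a nonzero square, and the subspaces $y=mx$ with $m$ a nonsquare. Fix a nonsquare $c$
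and put $\kappa(x,y)=(y,cx^\sigma)$. This map interchanges the axes, takes $y=mx$ to $y=cm^{-\sigma}x^\sigma$, and takes
$y=mx^\sigma$ to $y=cm^{-1}x$. So it is a collineation, and it is not semilinear. If $t=2$, every scattered subspace is
the $\F_3$-span of an $E$-basis, so all are equivalent and (1) holds.

Let $t\ge3$, and consider the scalar fields $E'$ of $\cB_f$ with $|\cB_f^{E'}|=(N+3)/2$. If there were three of them,
Lemma \ref{l:net} would give
\[ 3(N+3)/2-3\big(3^{\lfloor t/2\rfloor}+1\big)\le N+1, \]
that is, $3^t+1\le6\cdot3^{\lfloor t/2\rfloor}$, which is false. So these fields are $E$ and $\kappa^{-1}E\kappa$. The
collineation group permutes them transitively, and the stabilizer of $E$ consists of the semilinear collineations.
This proves (2). If $\lambda(\cB_f)=\cB_{f'}$, then $\lambda^{-1}E\lambda$ is one of the two fields. Hence $\lambda$ or
$\lambda\kappa^{-1}$ is a semilinear isomorphism, and (1) follows.

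Finally let $q=2$. Then $|\cB_f^E|=2$, and by Theorem \ref{t:flock} it may be assumed that $f(x)=x^{2^s}$ with $(s,t)=1$.
The spread $\cB_f$ is the image of $\cD$ under $(x,y)\mapsto(x,y^{2^s})$, so $\cA_f$ is Desarguesian. An equivalence between
$x^{2^s}$ and $x^{2^{s'}}$ fixes or interchanges the two axes, which are the only points outside the linear set. This
forces $s'\equiv\pm s\pmod t$. For $t=5$ and $t\ge7$ there is an $s'\not\equiv\pm1\pmod t$ coprime to $t$, and (3) follows.
\end{proof}

Recall from \cite{CsMaPo18} that the $\GaL$-class $c_\Gamma(L)$ of a scattered linear set $L$ of maximum rank is the
number of $\GaL(2,q^t)$-inequivalent subspaces defining $L$.

\begin{corollary}
For every $q\ge3$, the subspaces defining a scattered $\F_q$-linear set $L$ of maximum rank in $\PG(1,q^t)$ yield
exactly $c_\Gamma(L)$ isomorphism classes of translation planes.
\end{corollary}

\begin{thebibliography}{99}

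\bibitem{An54} J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe,
\emph{Math. Z.} 60 (1954), 156--186.

\bibitem{Br69} R.H. Bruck, Construction problems of finite projective planes, in \emph{Combinatorial
Mathematics and its Applications}, Univ. North Carolina Press, 1969, 426--514.

\bibitem{CLZ} V. Casarino, G. Longobardi, C. Zanella, Scattered linear sets in a finite projective line and
translation planes, arXiv:2205.06634.

\bibitem{CsMaPo18} B. Csajb\'ok, G. Marino, O. Polverino, Classes and equivalence of linear sets in
$\PG(1,q^n)$, \emph{J. Combin. Theory Ser. A} 157 (2018), 402--426.

\bibitem{CuEb05} C. Culbert, G.L. Ebert, Circle geometry and three-dimensional subregular translation planes,
\emph{Innov. Incidence Geom.} 1 (2005), 3--18.

\bibitem{Do21} J.M. Dover, Computational enumeration of Andr\'e planes, arXiv:2105.07439.

\bibitem{Fo67} D.A. Foulser, A generalization of Andr\'e's systems, \emph{Math. Z.} 100 (1967), 380--395.

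\bibitem{JhJo08} V. Jha, N.L. Johnson, A new class of translation planes constructed by hyper-regulus
replacement, \emph{J. Geom.} 90 (2008), 83--99.

\bibitem{Jo07} N.L. Johnson, New multiple hyper-regulus planes, \emph{Innov. Incidence Geom.} 5 (2007), 13--34.

\bibitem{Ka80} W.M. Kantor, Linear groups containing a Singer cycle, \emph{J. Algebra} 62 (1980), 232--234.

\bibitem{LaShZa15} M. Lavrauw, J. Sheekey, C. Zanella, On embeddings of minimum dimension of
$\PG(n,q)\times\PG(n,q)$, \emph{Des. Codes Cryptogr.} 74 (2015), 427--440.

\bibitem{Lo24} G. Longobardi, Scattered polynomials: an overview on their properties, connections and
applications, arXiv:2411.11855.

\bibitem{LoZa} G. Longobardi, C. Zanella, A standard form for scattered linearized polynomials and properties
of the related translation planes, arXiv:2205.15429.

\bibitem{LuPo01} G. Lunardon, O. Polverino, Blocking sets and derivable partial spreads,
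\emph{J. Algebraic Combin.} 14 (2001), 49--56.

\bibitem{Or73} W.F. Orr, \emph{The Miquelian inversive plane $IP(q)$ and the associated projective planes},
Ph.D. thesis, University of Wisconsin, 1973.

\bibitem{Pa71} S.E. Payne, A complete determination of translation ovoids in finite Desarguian planes,
\emph{Atti Accad. Naz. Lincei Rend.} (8) 51 (1971), 328--331.

\bibitem{Th73} J.A. Thas, Flocks of finite egglike inversive planes, in \emph{Finite Geometric Structures and
their Applications}, Cremonese, Rome, 1973, 189--191.

\bibitem{Wa76} M. Walker, The collineation groups of derived translation planes, \emph{Geom. Dedicata} 5 (1976),
87--95.

\end{thebibliography}
\end{document}
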